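\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\law}{\overset{\mathrm{law}}{\longrightarrow}}
\newcommand{\qed}{\hfill$\square$}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bfseries Central limit theorems for random hazard rates:\\[4pt] an elementary proof}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} Peccati and Pr\"unster proved central limit theorems for the cumulative hazard, the path--second moment and the path--variance of a hazard rate driven by a completely random measure. We deduce all three from one estimate on characteristic functions. Its proof takes a page and uses only the Mecke formula and Taylor's formula. The key observation is that, by positivity, the kernel of the linear part of the path--second moment dominates the kernel of the quadratic part. No multiple Wiener--It\^o integrals or Malliavin operators are needed. Moreover, three of the six conditions of the original theorem, including both contraction conditions, can be deleted.

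\smallskip
{\bf Keywords}: Central limit theorem; Completely random measure; Mecke formula; Path--variance; Random hazard rate.

\smallskip
{\bf AMS classifications}: 60F05; 60G57; 62G20.
\end{quote}

\section{Introduction}

In Bayesian survival analysis, a prior on the law of a lifetime is often specified through its hazard rate. Following Dykstra and Laud (1981) and Lo and Weng (1989), one takes
\begin{equation}\label{model}
\tilde h(t)=\int_{\mathbb X}k(t,x)\,\tilde\mu(\dd x),
\end{equation}
with a nonnegative kernel $k$ and a completely random measure $\tilde\mu$. To describe such a prior over long time horizons, Peccati and Pr\"unster (2008) proved central limit theorems (CLTs), as $T\to\infty$, for
\[
\tilde H(T)=\int_0^T\tilde h(t)\,\dd t,\qquad
Q_T=\frac1T\int_0^T\tilde h(t)^2\,\dd t,\qquad
V_T=\frac1T\int_0^T\Big[\tilde h(t)-\frac{\tilde H(T)}T\Big]^2\dd t .
\]
These are the \textsl{cumulative hazard}, the \textsl{path--second moment} and the \textsl{path--variance}. Their main theorem concerns $Q_T$. Its proof writes $Q_T-\E[Q_T]$ as the sum of a single and a double Wiener--It\^o integral. It then invokes the joint CLT of Peccati and Taqqu (2008), which rests on decoupling and stable convergence.

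Several other tools are now available for this last step. Peccati, Sol\'e, Taqqu and Utzet (2010) treat sums of single and double integrals by combining Malliavin calculus with Stein's method. Their approach led to the bounds for Poisson $U$--statistics of Reitzner and Schulte (2013) and Lachi\`eze-Rey and Peccati (2013); in the latter paper, positivity of the kernels serves to compare contractions with fourth cumulants. There are also the second order Poincar\'e inequalities of Last, Peccati and Schulte (2016), and the fourth moment theorems of D\"obler and Peccati (2018), D\"obler, Vidotto and Zheng (2018) and Zheng (2026). These results are quick to quote, but their proofs require chaos expansions, the Ornstein--Uhlenbeck operators, Stein's method and fourth order estimates. Trauthwein (2022) lowers the order of the moments involved, by means of an anticipative It\^o formula and estimates for Skorohod integrals.

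In this paper we show that the model \eqref{model} needs none of this machinery. Since $\tilde h$ is a sum of nonnegative terms, $Q_T$ is an ordinary double sum over Poisson points. The mean increase of $Q_T$ caused by an extra point bounds both the values and the marginal integrals of the summand. One of the hypotheses of Peccati and Pr\"unster says that this mean increase is small in $L^3$. They use it for the single integral only, but it controls every error term in a direct computation of the characteristic function.

The scheme of that computation is classical. Deriving a differential equation for the characteristic function is Tikhomirov's (1980) form of Stein's method. Adding points through the Mecke formula is a size--bias, or Palm, coupling: see Goldstein and Rinott (1996), Chen, R\"ollin and Xia (2021) and, for Poisson approximation of $U$--statistics, Pianoforte and Turin (2021). Expanding a second time, instead of estimating a variance, follows Barbour, Karo\'nski and Ruci\'nski (1989). Our contribution is the domination just described and the short proof that it permits.

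Section 2 fixes the notation and Section 3 states the results. Section 4 illustrates them on moving average kernels. The proofs are in Section 5, which does not depend on Section 4. Section 6 comments on rates and on the scope of the method.

\section{Basic concepts and notations}

Let $\mathbb X$ be a Polish space, and let $\tilde N=\sum_j\delta_{Z_j}$ be a Poisson random measure on $\R^+\times\mathbb X$ with $\sigma$--finite intensity $\nu$. Points of $\R^+\times\mathbb X$ are denoted by $z=(s,x)$ and $w$. We write $\tilde N(u)=\sum_ju(Z_j)$, and $\|\cdot\|_p$ for the norm of $L^p(\nu)$ or $L^p(\nu^2)$, according to the number of variables.

The only property of $\tilde N$ that we use is the \textsl{Mecke formula} for one and two points (Last and Penrose, 2018, Theorems 4.1 and 4.4). For measurable $\Phi\ge0$,
\begin{equation}\label{mecke}
\begin{split}
\E\sum_j\Phi(Z_j,\tilde N)&=\int\E\,\Phi(z,\tilde N+\delta_z)\,\nu(\dd z),\\
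\E\sum_{j\ne l}\Phi(Z_j,Z_l,\tilde N)&=\iint\E\,\Phi(z,w,\tilde N+\delta_z+\delta_w)\,\nu(\dd z)\nu(\dd w).
\end{split}
\end{equation}
For finite $\nu$, this is a shift of the index in the series defining the Poisson law. By linearity, \eqref{mecke} extends to complex $\Phi$ whenever the right--hand side is finite for $|\Phi|$. In particular, for $0\le u\in L^1(\nu)$,
\begin{equation}\label{mom}
\E[\tilde N(u)]=\|u\|_1,\qquad \mathrm{Var}[\tilde N(u)]=\|u\|_2^2 .
\end{equation}

The completely random measure in \eqref{model} is $\tilde\mu(B)=\int_{\R^+\times B}s\,\tilde N(\dd s,\dd x)$, and $k\ge0$ is jointly measurable. Thus $\tilde h(t)=\tilde N(u_t)$, where $u_t(s,x)=s\,k(t,x)$. We assume throughout that
\begin{equation}
\int_0^T\big(\|u_t\|_1+\|u_t\|_2^2\big)\,\dd t<\infty\qquad\text{for all }T>0. \tag{H}\label{H}
\end{equation}
This is part of the standing assumption (H2) of Peccati and Pr\"unster. Here and below, we follow the numbering of their 2006 preprint.

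\subsection{Further notation}

We keep the four kernels of the original paper,
\begin{align*}
k_T^{(0)}(z)&=\int_0^Tu_t(z)\,\dd t, &
k_T^{(1)}(z,w)&=\frac1T\int_0^Tu_t(z)u_t(w)\,\dd t,\\
k_T^{(2)}(z)&=k_T^{(1)}(z,z), &
k_T^{(3)}(z)&=\int k_T^{(1)}(z,w)\,\nu(\dd w),
\end{align*}
and we set $g_T=k_T^{(2)}+2k_T^{(3)}$. By Tonelli's theorem,
\begin{equation}\label{sums}
\tilde H(T)=\sum_jk_T^{(0)}(Z_j),\qquad
Q_T=\sum_jk_T^{(2)}(Z_j)+\sum_{j\ne l}k_T^{(1)}(Z_j,Z_l).
\end{equation}
Assumption \eqref{H} says that $k_T^{(0)},k_T^{(2)}\in L^1(\nu)$. Hence, by \eqref{mecke}, the condition $k_T^{(3)}\in L^1(\nu)$ means exactly that $\E[Q_T]<\infty$. We discard the null sets on which integrable kernels are infinite.

\section{Main results: CLTs without contraction conditions}

In the following statements, $C_0=C_0(T)$ and $C_1=C_1(T)$ are strictly positive functions. All limits are finite and are taken as $T\to\infty$. We begin with the cumulative hazard.

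\begin{theorem}\label{T1}
Assume that
\begin{enumerate}
\item[\rm(A1)] $C_0^2\,\|k_T^{(0)}\|_2^2\to\sigma_0^2>0$;
\item[\rm(A2)] $C_0^3\,\|k_T^{(0)}\|_3^3\to0$.
\end{enumerate}
Then $C_0\big\{\tilde H(T)-\E[\tilde H(T)]\big\}\law\mathscr N(0,\sigma_0^2)$.
\end{theorem}

The main result concerns the path--second moment.

\begin{theorem}\label{T2}
Assume that $k_T^{(3)}\in L^1(\nu)$ for every $T$, and that
\begin{enumerate}
\item[\rm(B1)] $2C_1^2\,\|k_T^{(1)}\|_2^2\to\sigma_1^2>0$;
\item[\rm(B2)] $C_1^2\,\|g_T\|_2^2\to\sigma_2^2>0$;
\item[\rm(B3)] $C_1^3\,\|g_T\|_3^3\to0$.
\end{enumerate}
Then $C_1\big\{Q_T-\E[Q_T]\big\}\law\mathscr N(0,\sigma_1^2+\sigma_2^2)$.
\end{theorem}

\textsc{Remark.} (B1), (B2) and (B3) are Conditions 1, 5 and 6 of Theorem 2 of Peccati and Pr\"unster, and the conclusion is the same. Their Conditions 2--4 require in addition that
\[
C_1^4\|k_T^{(1)}\|_4^4\to0,\qquad
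C_1^4\|k_T^{(1)}\star_1^1k_T^{(1)}\|_2^2\to0,\qquad
C_1^4\|k_T^{(1)}\star_2^1k_T^{(1)}\|_2^2\to0,
\]
where $f\star_1^1f(z,w)=\int f(z,\cdot)f(w,\cdot)\,\dd\nu$ and $f\star_2^1f(z)=\int f(z,\cdot)^2\,\dd\nu$. We do not need these three conditions, here or in the next two theorems.

\begin{theorem}\label{T3}
In addition to the hypotheses of Theorems \ref{T1} and \ref{T2}, assume that
\begin{enumerate}
\item[\rm(C1)] $C_1/(TC_0)^2\to0$;
\item[\rm(C2)] $\gamma_T:=2C_1\E[\tilde H(T)]/(T^2C_0)\to\gamma\ge0$;
\item[\rm(C3)] $\|C_1g_T-\gamma C_0k_T^{(0)}\|_2^2\to\sigma_3^2\ge0$.
\end{enumerate}
Then
\begin{equation}\label{cltV}
C_1\Big\{V_T-\E[Q_T]+\frac{(\E[\tilde H(T)])^2}{T^2}\Big\}\law\mathscr N(0,\sigma_1^2+\sigma_3^2).
\end{equation}
\end{theorem}

The comparison theorem of the original paper carries over as well. We state it with common normalizing functions. This loses nothing, since multiplying $C_0$ or $C_1$ by a factor with a positive limit only rescales the limits that we use.

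\begin{theorem}\label{T4}
Let $\nu'\le\nu\le\nu''$ and $k'\le k\le k''$. Assume that both $(\nu',k')$ and $(\nu'',k'')$ satisfy the hypotheses of one and the same theorem among Theorems \ref{T1}--\ref{T3}, with the same normalizing functions. Then every sequence $T_n\to\infty$ has a subsequence along which the CLT of that theorem holds for $(\nu,k)$, with a positive variance that may depend on the subsequence.
\end{theorem}

\section{Applications}

Let $\mathbb X=\R^+$ and $\nu(\dd s,\dd x)=\rho(\dd s)\dd x$, with $K_p=\int s^p\rho(\dd s)\in(0,\infty)$ for $1\le p\le6$. Let $k(t,x)=q(t-x)$, where $0\le q\in L^1(\R)\cap L^2(\R)$ and $m=\int q>0$. Put $r(v)=\int q(t)q(t+v)\,\dd t$. Then Theorems \ref{T1}--\ref{T3} apply with $C_0=T^{-1/2}$, $C_1=T^{1/2}$, $\gamma=2mK_1$ and
\begin{align*}
\sigma_0^2&=m^2K_2, & \sigma_1^2&=2K_2^2\int r(v)^2\,\dd v,\\
\sigma_2^2&=\int\big(r(0)s^2+2m^2K_1s\big)^2\rho(\dd s), & \sigma_3^2&=r(0)^2K_4 .
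\end{align*}

To see this, note that $k_T^{(0)}/s$, $Tk_T^{(2)}/s^2$ and $Tk_T^{(3)}/(sK_1)$ are nonnegative functions of $x$ alone. With $c=m$, $r(0)$ and $m^2$ respectively, each is at most $c$, has integral at most $cT$, and tends to $c$ at $x=Ty$ for $0<y<1$. As a function of $y$, each therefore converges to $c\,\mathbb I_{(0,1)}$ in $L^p(\R^+)$ for $1\le p<\infty$. This gives (A1), (B2), (C2) and (C3), and shows that the quantities in (A2) and (B3) are $O(T^{-1/2})$. Condition (C1) is immediate. Finally,
\[
2T\|k_T^{(1)}\|_2^2=\frac{2K_2^2}T\int_0^T\!\!\int_{-t}^{T-t}\Big(\int_{-\infty}^tq(y)q(y+v)\,\dd y\Big)^2\dd v\,\dd t .
\]
Since $r$ is bounded and integrable, (B1) follows by rescaling $t$ and using dominated convergence.

For the rectangular kernel $q=\mathbb I_{[-\tau,\tau]}$, one has $m=2\tau$ and $r(v)=(2\tau-|v|)_+$. For the Ornstein--Uhlenbeck kernel $q(t)=\sqrt{2\kappa}\,\ee^{-\kappa t}\mathbb I_{(t\ge0)}$, one has $m=\sqrt{2/\kappa}$ and $r(v)=\ee^{-\kappa|v|}$. The resulting values of $\sigma_1^2,\sigma_2^2,\sigma_3^2$ differ from those printed in the 2006 preprint, which correspond to integrating $k_T^{(1)}(s,x;t,y)$ over $y\le x$ only.

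\section{Proofs}

\subsection{Double sums and characteristic functions}

All four theorems follow from the next estimate.

\begin{lemma}\label{L}
Let $a$ be a real measurable function, and let $f\ge0$ be a symmetric measurable function of two variables. Suppose that some $G\in L^1(\nu)\cap L^3(\nu)$ satisfies, for all $z$ and $w$,
\begin{equation}\label{dom}
|a(z)|+2\int f(z,\cdot)\,\dd\nu\le G(z),\qquad f(z,w)\le\max\{G(z),G(w)\}.
\end{equation}
Put
\[
F=\sum_ja(Z_j)+\sum_{j\ne l}f(Z_j,Z_l),\qquad g(z)=a(z)+2\int f(z,\cdot)\,\dd\nu,
\]
and $\sigma^2=\|g\|_2^2+2\|f\|_2^2$. Then, for every $\theta\in\R$,
\[
\big|\E\,\ee^{i\theta(F-\E F)}-\ee^{-\sigma^2\theta^2/2}\big|\le6\,|\theta|^3\,\|G\|_3^3 .
\]
\end{lemma}

\textsc{Proof.} Write $L=\|G\|_3^3$. By symmetry and the first half of \eqref{dom},
\[
\iint f(z,w)\max\{G(z),G(w)\}^2\,\dd\nu^2\le2\iint f(z,w)G(z)^2\,\dd\nu^2\le L .
\]
Each of $G(z)$, $G(w)$ and $f(z,w)$ is at most this maximum. Hence
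\begin{equation}\label{three}
\iint f^3\,\dd\nu^2\le L,\qquad
\iint G(z)f^2\,\dd\nu^2\le L,\qquad
\iint G(z)G(w)f\,\dd\nu^2\le L .
\end{equation}
In particular, $f$ and $G$ both lie in $L^1\cap L^3\subset L^2$. So $\sigma^2<\infty$, the series defining $F$ converge absolutely a.s., and $\E|F|\le\|G\|_1$.

Adding to $\tilde N$ one point $z$, or two points $z$ and $w$, changes $F$ by
\[
D_z=a(z)+2\tilde N(f(z,\cdot)),\qquad\text{respectively}\qquad D_{z,w}=D_z+D_w+2f(z,w).
\]
By \eqref{mom} and \eqref{dom},
\begin{equation}\label{D}
\E[D_z]=g(z),\qquad \E|D_z|\le G(z),\qquad \E[D_z^2]\le G(z)^2+4\int f(z,\cdot)^2\,\dd\nu .
\end{equation}
These bounds make all the integrals below absolutely convergent. Set $W=F-\E F$, $\xi=\ee^{i\theta W}$ and $\varphi(\theta)=\E[\xi]$.

\smallskip
\textsl{Step 1: expansion of $\E[W\xi]$.} Apply \eqref{mecke} to $\E[F\xi]$ and to $\E[F]$, and subtract:
\[
\E[W\xi]=\int a(z)\,\E\big[\xi(\ee^{i\theta D_z}-1)\big]\,\dd\nu
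+\iint f(z,w)\,\E\big[\xi(\ee^{i\theta D_{z,w}}-1)\big]\,\dd\nu^2 .
\]
Now use $|\ee^{iy}-1-iy|\le y^2/2$, and collect the linear terms by the symmetry of $f$. This gives
\begin{equation}\label{step1}
\E[W\xi]=i\theta\int g(z)\,\E[\xi D_z]\,\dd\nu+2i\theta\|f\|_2^2\,\varphi(\theta)+R,
\end{equation}
where
\begin{align*}
|R|&\le\frac{\theta^2}2\Big\{\int|a(z)|\,\E[D_z^2]\,\dd\nu+\iint f\,\E[D_{z,w}^2]\,\dd\nu^2\Big\}\\
&\le\frac{\theta^2}2\Big\{3\int G(z)\,\E[D_z^2]\,\dd\nu+12\iint f^3\,\dd\nu^2\Big\}\\
&\le\frac{\theta^2}2\big\{3(L+4L)+12L\big\}\le14\,\theta^2L .
\end{align*}
The second line uses $D_{z,w}^2\le3(D_z^2+D_w^2+4f^2)$ and \eqref{dom}. The third uses \eqref{D} and \eqref{three}.

\smallskip
\textsl{Step 2: replacing $D_z$ by its mean.} Apply \eqref{mecke} once more, this time to the sum $\tilde N(f(z,\cdot))$ contained in $D_z$:
\[
\E[\xi D_z]-g(z)\varphi(\theta)=2\int f(z,w)\,\E\big[\xi(\ee^{i\theta D_w}-1)\big]\,\nu(\dd w).
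\]
By \eqref{D}, the last expectation has modulus at most $|\theta|G(w)$. Since $|g|\le G$, replacing $\E[\xi D_z]$ by $g(z)\varphi(\theta)$ in \eqref{step1} produces an error of at most
\[
2\theta^2\iint G(z)G(w)f\,\dd\nu^2\le2\theta^2L .
\]
Therefore $|\E[W\xi]-i\theta\sigma^2\varphi(\theta)|\le16\,\theta^2L$.

\smallskip
\textsl{Step 3: integration.} Since $\varphi'(\theta)=i\,\E[W\xi]$, we have shown that $|\varphi'(\theta)+\sigma^2\theta\varphi(\theta)|\le16\,\theta^2L$ for all $\theta$. As $\varphi(0)=1$,
\[
\big|\varphi(\theta)-\ee^{-\sigma^2\theta^2/2}\big|
=\Big|\int_0^\theta\ee^{\sigma^2(y^2-\theta^2)/2}\big[\varphi'(y)+\sigma^2y\varphi(y)\big]\dd y\Big|
\le\frac{16}3\,|\theta|^3L .
\]
This proves the lemma.\qed

\medskip
Suppose now that $a$, $f$ and $G$ depend on $T$ and satisfy the assumptions of the lemma for large $T$. By L\'evy's continuity theorem, if $\|G\|_3\to0$ and $\sigma^2$ converges, then $F-\E F\law\mathscr N(0,\lim\sigma^2)$. It remains to choose $a$, $f$ and $G$.

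\subsection{Proof of Theorem \ref{T1}}

Take $a=G=C_0k_T^{(0)}$ and $f=0$. Then $F=C_0\tilde H(T)$ by \eqref{sums}, $\sigma^2\to\sigma_0^2$ by (A1), and $\|G\|_3\to0$ by (A2).\qed

\subsection{Proof of Theorem \ref{T2}}

Take
\[
a=C_1k_T^{(2)},\qquad f=C_1k_T^{(1)},\qquad G=C_1g_T\in L^1(\nu).
\]
Then $F=C_1Q_T$ by \eqref{sums}. Because $k\ge0$, the first half of \eqref{dom} holds with equality, and $g=G$. The second half follows from the Cauchy--Schwarz inequality:
\[
k_T^{(1)}(z,w)\le\big[k_T^{(2)}(z)\,k_T^{(2)}(w)\big]^{1/2}\le\max\{g_T(z),g_T(w)\}.
\]
Finally, $\sigma^2\to\sigma_1^2+\sigma_2^2$ by (B1) and (B2), and $\|G\|_3\to0$ by (B3).\qed

\subsection{Proof of Theorem \ref{T3}}

Let $Y_T=C_0\{\tilde H(T)-\E[\tilde H(T)]\}$. Since $V_T=Q_T-\tilde H(T)^2/T^2$, the left--hand side of \eqref{cltV} equals
\[
\Big[C_1\{Q_T-\E[Q_T]\}-\gamma Y_T\Big]-(\gamma_T-\gamma)Y_T-\frac{C_1}{(TC_0)^2}\,Y_T^2 .
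\]
The last two terms tend to zero in probability, by Theorem \ref{T1}, (C1) and (C2). The term in square brackets is $F-\E F$ for
\[
a=C_1k_T^{(2)}-\gamma C_0k_T^{(0)},\qquad f=C_1k_T^{(1)} .
\]
By the previous proof, \eqref{dom} holds with $G=C_1g_T+\gamma C_0k_T^{(0)}\in L^1(\nu)$. We have $\|G\|_3\to0$ by (A2) and (B3). Since $g=C_1g_T-\gamma C_0k_T^{(0)}$, conditions (B1) and (C3) give $\sigma^2\to\sigma_1^2+\sigma_3^2$.\qed

\subsection{Proof of Theorem \ref{T4}}

The norm $\|k_T^{(3)}\|_1$ and the quantities in (A1), (A2), (B1)--(B3) and (C2) are nondecreasing in $(\nu,k)$, and (C1) does not involve $(\nu,k)$. Consider the conditions belonging to the theorem in question. The pair $(\nu,k)$ inherits integrability, (A2), (B3) and (C1). For large $T$, its quantities in (A1), (B1) and (B2) are bounded above and away from zero, and $\gamma_T$ is bounded. Pass to a subsequence along which they converge. The quantity in (C3) is then bounded by the triangle inequality, so it converges along a further subsequence. The three proofs above apply along that subsequence.\qed

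\section{Conclusions and future work}

(I) The argument also gives a rate. Let $\psi$ be bounded, with a bounded Lipschitz derivative. Steps 1 and 2, with $\psi(W)$ in place of $\xi$ and $\psi'(W)$ in place of $i\theta\xi$, yield
\[
\big|\E[W\psi(W)]-\sigma^2\E[\psi'(W)]\big|\le16\,\|\psi''\|_\infty\|G\|_3^3 .
\]
For a $1$--Lipschitz test function, Stein's equation has a solution of this kind with $\|\psi''\|_\infty\le2$ (Chen, Goldstein and Shao, 2011, Lemma 2.4). Hence, if $\sigma>0$, the Wasserstein distance between the law of $W/\sigma$ and $\mathscr N(0,1)$ is at most $32\|G\|_3^3/\sigma^3$. For the path--second moments of Section 4, this bound is $O(T^{-1/2})$.

(II) The proof relies on the nonnegativity of $k$ and $\tilde\mu$, which is part of the model \eqref{model}. For signed kernels, $k_T^{(3)}$ may vanish by cancellation, and $g_T$ no longer provides the domination \eqref{dom}. In particular, we have not reproved the theorem of Peccati and Taqqu for general double integrals. On the other hand, path--moments of higher order are again sums of nonnegative terms over tuples of Poisson points, and it is natural to ask whether a single $L^3$ condition controls them too.

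\begin{center}
\textbf{REFERENCES}
\end{center}

{\footnotesize\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

\textsc{Barbour, A.D., Karo\'nski, M.} and \textsc{Ruci\'nski, A.} (1989). A central limit theorem for decomposable random variables with applications to random graphs. \textit{J. Combin. Theory Ser. B} \textbf{47}, 125--145.

\textsc{Chen, L.H.Y., Goldstein, L.} and \textsc{Shao, Q.-M.} (2011). \textit{Normal Approximation by Stein's Method}. Springer, Heidelberg.

\textsc{Chen, L.H.Y., R\"ollin, A.} and \textsc{Xia, A.} (2021). Palm theory, random measures and Stein couplings. \textit{Ann. Appl. Probab.} \textbf{31}, 2881--2923.

\textsc{D\"obler, C.} and \textsc{Peccati, G.} (2018). The fourth moment theorem on the Poisson space. \textit{Ann. Probab.} \textbf{46}, 1878--1916.

\textsc{D\"obler, C., Vidotto, A.} and \textsc{Zheng, G.} (2018). Fourth moment theorems on the Poisson space in any dimension. \textit{Electron. J. Probab.} \textbf{23}, no.~36.

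\textsc{Dykstra, R.L.} and \textsc{Laud, P.} (1981). A Bayesian nonparametric approach to reliability. \textit{Ann. Statist.} \textbf{9}, 356--367.

\textsc{Goldstein, L.} and \textsc{Rinott, Y.} (1996). Multivariate normal approximations by Stein's method and size bias couplings. \textit{J. Appl. Probab.} \textbf{33}, 1--17.

\textsc{Lachi\`eze-Rey, R.} and \textsc{Peccati, G.} (2013). Fine Gaussian fluctuations on the Poisson space, I: contractions, cumulants and geometric random graphs. \textit{Electron. J. Probab.} \textbf{18}, no.~32.

\textsc{Last, G., Peccati, G.} and \textsc{Schulte, M.} (2016). Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. \textit{Probab. Theory Related Fields} \textbf{165}, 667--723.

\textsc{Last, G.} and \textsc{Penrose, M.} (2018). \textit{Lectures on the Poisson Process}. Cambridge University Press, Cambridge.

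\textsc{Lo, A.Y.} and \textsc{Weng, C.-S.} (1989). On a class of Bayesian nonparametric estimates. II. Hazard rate estimates. \textit{Ann. Inst. Statist. Math.} \textbf{41}, 227--245.

\textsc{Peccati, G.} and \textsc{Pr\"unster, I.} (2008). Linear and quadratic functionals of random hazard rates: an asymptotic analysis. \textit{Ann. Appl. Probab.} \textbf{18}, 1910--1943. Preprint (2006): arXiv:math/0611652.

\textsc{Peccati, G., Sol\'e, J.L., Taqqu, M.S.} and \textsc{Utzet, F.} (2010). Stein's method and normal approximation of Poisson functionals. \textit{Ann. Probab.} \textbf{38}, 443--478.

\textsc{Peccati, G.} and \textsc{Taqqu, M.S.} (2008). Central limit theorems for double Poisson integrals. \textit{Bernoulli} \textbf{14}, 791--821.

\textsc{Pianoforte, F.} and \textsc{Turin, R.} (2021). Multivariate Poisson and Poisson process approximations with applications to Bernoulli sums and $U$-statistics. arXiv:2105.01599.

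\textsc{Reitzner, M.} and \textsc{Schulte, M.} (2013). Central limit theorems for $U$-statistics of Poisson point processes. \textit{Ann. Probab.} \textbf{41}, 3879--3909.

\textsc{Tikhomirov, A.N.} (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. \textit{Theory Probab. Appl.} \textbf{25}, 790--809.

\textsc{Trauthwein, T.} (2022). Quantitative CLTs on the Poisson space via Skorohod estimates and $p$-Poincar\'e inequalities. arXiv:2212.03782.

\textsc{Zheng, G.} (2026). A Kolmogorov fourth-moment bound on Poisson chaos via a martingale core. arXiv:2607.28742.

}

\end{document}
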